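\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\Fnm}{\mathcal{F}_{n,m}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\NE}{\overline{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sparse induced-$C_4$-free graphs]{A bipartite counting lemma and the\\
typical sparse induced-$C_4$-free graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morris, Samotij, and Saxton proved that a typical graph with $n$ vertices, $m$ edges,
and no induced $4$-cycle changes from quasirandom to almost split at
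$m=n^{4/3+o(1)}$. Their proof combines an asymmetric hypergraph container lemma with
a balanced stability theorem for $4$-cycles.

We give a short proof of their theorem that needs neither containers nor a stability
theorem. Its main step is a bound on the partition function of a hard-core model on
bipartite graphs, proved with a union bound and the Cauchy--Schwarz inequality. The
result is slightly stronger than the original: if $n^{4/3}(\log n)^3\ll m\ll n^2$,
then in almost every such graph a single clique meets all but $o(m)$ of the edges.
\end{abstract}

\maketitle

\section{Introduction}

Forbidding one small subgraph often imposes a rigid global structure on almost all of
the graphs that remain. The first result of this kind is the theorem of Erd\H{o}s,
Kleitman, and Rothschild~\cite{EKR} that a typical triangle-free graph is bipartite.
When the number of edges is prescribed, such structure appears only above a threshold.
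{\L}uczak~\cite{Lu} found the threshold for approximate structure in the case of
triangles, and the container method of Balogh, Morris, and Samotij~\cite{BMS} and of
Saxton and Thomason~\cite{ST} locates it for every non-bipartite forbidden subgraph.

Induced subgraphs are harder to handle, because deleting an edge may create a
forbidden copy. Pr\"omel and Steger~\cite{PS} showed that a typical induced-$C_4$-free
graph is a \emph{split graph}, that is, the union of a clique, an independent set, and
some edges between them. Van der Poel~\cite{vdP} recently proved the same at every
fixed edge density. The sparse problem was treated by Morris, Samotij, and
Saxton~\cite{MSS}, who determined the threshold up to a polylogarithmic factor. They
proved a container lemma that distinguishes edges from non-edges, proved a stability
theorem that supplies well-distributed families of $4$-cycles, and applied the two
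repeatedly. Short proofs of the usual container theorem have since been
found~\cite{CS,NP}, but we know of no other proof of the structure theorem
of~\cite{MSS}. The purpose of this paper is to give a direct one.

\subsection{The structure theorem}

Write $\Fnm$ for the set of induced-$C_4$-free graphs on $[n]=\{1,\dots,n\}$ with $m$
edges. We use the terminology of~\cite{MSS}. A graph $G$ on $[n]$ is
\emph{$\eps$-quasirandom} if, for each set $B$ of more than $\eps n$ vertices, the
density of $G[B]$ lies between $1-\eps$ and $1+\eps$ times the density of $G$. It is
\emph{$\eps$-close to a split graph} if some set $A$ of vertices satisfies
$e(G[A])\ge(1-\eps)\binom{|A|}{2}$ and $e(G-A)\le\eps e(G)$. An event holds a.a.s.\ if
its probability tends to one as $n\to\infty$.

\begin{thm}\label{thm:main}
Given $\eps>0$, there is a $\delta>0$ such that a uniformly random element $G$ of
$\Fnm$ has the following properties.
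\begin{enumerate}[label=(\alph*)]
\item\label{main:a} For $n\ll m\le\delta n^{4/3}$, it is a.a.s.\ $\eps$-quasirandom.
\item\label{main:b} For $n\ll m\le\delta n^{4/3}(\log n)^{1/3}$, it is a.a.s.\ not
$1/4$-close to a split graph.
\item\label{main:c} For $\delta^{-1}n^{4/3}(\log n)^3\le m\le\delta n^2$, it a.a.s.\
has a clique $A$ with $e(G-A)\le\eps m$. In particular, it is a.a.s.\ $\eps$-close to
a split graph.
\end{enumerate}
\end{thm}

This contains the whole of~\cite[Theorem~1.2]{MSS}. There, part~\ref{main:c} assumes
that $m\ge n^{4/3}(\log n)^4$, and $A$ is only shown to be almost a clique.

Nearly all of the work in~\cite{MSS} goes into part~\ref{main:c}, which we prove from
first principles. For parts~\ref{main:a} and~\ref{main:b} we keep the plan
of~\cite{MSS} and shorten the counting. As in that paper, these two parts use one
outside result each: the tail bound for the hypergeometric distribution, and a theorem
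of Kohayakawa, Kreuter, and Steger~\cite{KKS}.

\subsection{The bipartite counting lemma}

A graph is induced-$C_4$-free exactly when the common neighbourhood of any two
non-adjacent vertices is a clique. Once the graphs induced on two disjoint sets $X$
and $Y$ are fixed, this gives a \emph{monotone} restriction on the edges between them.

\begin{defn}\label{def:config}
Let $H_X$ and $H_Y$ be induced-$C_4$-free graphs on disjoint sets $X,Y\subseteq[n]$.
A \emph{configuration} is a family $(S_v)_{v\in X}$ of subsets of $Y$ such that
$S_u\cap S_v$ is a clique of $H_Y$ whenever $u$ and $v$ are distinct and non-adjacent
in $H_X$. Given positive \emph{activities} $(p_y)_{y\in Y}$, its \emph{weight} is
$\prod_{v\in X}\prod_{y\in S_v}p_y$. The total weight of all configurations is denoted
by~$Z$.
\end{defn}

One way to form a configuration is to choose every $S_v$ inside one clique $Q$. For
small activities, these choices have total weight about
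$\exp\big(|X|\sum_{y\in Q}p_y\big)$. Our counting lemma says that $Z$ is not much
larger than the best such contribution, provided that $H_X$ has no large clique.

\begin{thm}\label{thm:count}
In the setting of Definition~\ref{def:config}, let $n^{-1/3}\le q\le1/8$. Suppose that
every activity is at most $q$, that every clique of $H_X$ has at most $f$ vertices,
and that $\sum_{y\in Q}p_y\le\kappa$ for every clique $Q$ of $H_Y$. Then
\[
  \log Z\le|X|\big(\kappa+3\log n+q^3n\big)
  +Cn\log(1/q)\sqrt{|X|\big(q^2f+q\log n\big)},
\]
where $C$ is an absolute constant.
\end{thm}

To use this, we first remove the large cliques from $G$. Few graphs can join two
cliques without creating an induced $4$-cycle, so the removed part is easy to count.
We then put the other vertices back in batches, applying Theorem~\ref{thm:count} once
to each batch. What is left of the stability analysis is the maximisation of two
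quadratic polynomials.

Several ideas in the proof of Theorem~\ref{thm:count} have precedents. Kleitman and
Winston~\cite{KW} counted $C_4$-free graphs one neighbourhood at a time. Campos and
Samotij~\cite{CS} used the hard-core model to construct containers. Our use of
conditional probabilities was suggested by entropy arguments in which conditioning
removes correlations, as in~\cite{RT,KS}. The final step is a weighted form of the
double count of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}.

\subsection{Organisation and conventions}

Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}, and
Section~\ref{sec:two} counts the graphs between two cliques. Section~\ref{sec:lower}
contains the lower bounds on $|\Fnm|$ and parts~\ref{main:a} and~\ref{main:b} of
Theorem~\ref{thm:main}. Part~\ref{main:c} is proved in Section~\ref{sec:structure},
and Section~\ref{sec:remarks} records two by-products.

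Logarithms are natural, the empty set is a clique, $x_+=\max\{x,0\}$, and $a\ll b$
means $a=o(b)$. We shall twice use the standard estimate
\begin{equation}\label{eq:binom}
  \sum_{j\le r}\binom Nj\le x^{-r}(1+x)^N\le x^{-r}e^{xN}\qquad(0<x\le1).
\end{equation}

\section{The proof of the bipartite counting lemma}\label{sec:count}

\subsection{Outline}

We choose a configuration with probability proportional to its weight and show that
the sets $S_v$ are close to cliques on average. Half of $Z$ then comes from
configurations that are easy to count.

Reveal the sets $S_v$ one by one, and let each non-edge of $H_Y$ accumulate its
conditional probability of being covered at each step. A small set whose non-edges
have accumulated much probability has almost certainly had one of them covered, so it
cannot lie in a later $S_v$. On the other hand, if the sets contain many non-edges,
then the Cauchy--Schwarz inequality forces later sets to use non-edges that have
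accumulated much probability. Adjacent vertices of $X$ do not restrict one another,
and the bound on the cliques of $H_X$ is what allows us to ignore these pairs.

\subsection{Cliques and non-edges}

In this subsection, $H$ is an induced-$C_4$-free graph and $\NE(S)$ is the set of
non-adjacent pairs inside $S\subseteq V(H)$. We begin with a standard matching
argument; see~\cite{GHS} for finer results on cliques in such graphs.

\begin{lemma}\label{lem:matching}
Every $S\subseteq V(H)$ has a subset $R=R(S)$ such that $S\setminus R$ is a clique and
$|\NE(R)|\ge|R|^2/8$.
\end{lemma}

\begin{proof}
Let $R$ be the union of a maximal family of disjoint non-edges in $S$, say $\nu$ of
them. By maximality, $S\setminus R$ is a clique. Any two members of the family are
joined by a further non-edge, since otherwise they induce a $4$-cycle. Hence
$|\NE(R)|\ge\nu+\binom\nu2\ge\nu^2/2=|R|^2/8$.
\end{proof}

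\begin{cor}\label{cor:weighted}
Suppose that every clique of $H$ has at most $f$ vertices. If $\beta>0$ and
$0\le x_u\le\beta$ for all $u\in V(H)$, then
\[
  \sum_{uv\in\NE(V(H))}x_ux_v\ge\frac18\Big(\sum_ux_u-\beta f\Big)_+^2.
\]
\end{cor}

\begin{proof}
Form a random set $S$ by including each $u$ independently with probability
$x_u/\beta$. Lemma~\ref{lem:matching} gives $|\NE(S)|\ge(|S|-f)_+^2/8$. Take
expectations, apply Jensen's inequality, and multiply by $\beta^2$.
\end{proof}

The next bound goes back to Farber~\cite{Fa}. We include its short proof.

\begin{lemma}\label{lem:maximal}
If $H$ has $h$ vertices, then it has at most $1+\binom h2$ maximal cliques.
\end{lemma}

\begin{proof}
We use induction, the case $h=0$ being trivial. Fix a vertex $v$. The map
$Q\mapsto Q\setminus\{v\}$ is injective on maximal cliques of $H$, so it suffices to
show that there are at most $h-1$ of them for which $Q\setminus\{v\}$ is not maximal
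in $H-v$. Such a $Q$ contains $v$, and some $u\notin Q$ is adjacent to all of
$Q\setminus\{v\}$. As $Q$ is maximal, $u$ is not adjacent to $v$. Thus
$\{v\}\cup(N(u)\cap N(v))$ is a clique containing $Q$, and so equals $Q$. Hence $u$
determines $Q$.
\end{proof}

\subsection{A random configuration}

Assume the hypotheses of Theorem~\ref{thm:count}. The theorem is trivial when $X$ is
empty, so suppose that it is not. Choose a configuration $(S_v)_{v\in X}$ with
probability proportional to its weight. Fix a choice of $R(S)$ for each
$S\subseteq Y$, as in Lemma~\ref{lem:matching}, and put $R_v=R(S_v)$.

\begin{prop}\label{prop:key}
We have
\[
  \Sigma:=\Ex\sum_{v\in X}|R_v|^2\le2^{15}n^2\big(q^2f+q\log n\big).
\]
\end{prop}

\begin{proof}
We may assume that $\Sigma\ge qn^2$ and $\Sigma\ge8q^2fn^2$. Order $X$ arbitrarily and
write $\Pr_u$ for probability conditioned on $(S_{u'})_{u'<u}$. Deleting an element
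$y$ from $S_u$ produces another configuration, leaves the earlier sets unchanged, and
divides the weight by $p_y\le q$. This operation is injective on configurations with
$y\in S_u$, so
\begin{equation}\label{eq:spread}
  \Pr_u\big(T\cup\{y\}\subseteq S_u\big)\le q\cdot\Pr_u(T\subseteq S_u)
  \qquad\text{whenever }T\subseteq Y\text{ and }y\in Y\setminus T.
\end{equation}
For a non-edge $\sigma\in\NE(Y)$, define
\[
  \pi_u(\sigma)=\Pr_u(\sigma\subseteq R_u)\qquad\text{and}\qquad
  w_v(\sigma)=\sum_{u<v,\;uv\in\NE(X)}\pi_u(\sigma).
\]
By~\eqref{eq:spread}, we always have $\pi_u(\sigma)\le q^2$. For $T\subseteq Y$, let
$\pi_u[T]$ and $w_v[T]$ denote the sums of these quantities over $\sigma\in\NE(T)$. We
shall compare an upper and a lower bound on
\[
  \Lambda=\Ex\sum_{v\in X}w_v[R_v].
\]
Set $t=\lfloor1/(2q)\rfloor$, so that $t\ge4$ and $1/(3q)\le t\le1/(2q)$.

\begin{claim}
Fix $v\in X$. With probability at least $1-n^{-t}$, every $T\subseteq S_v$ with
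$|T|\le t$ satisfies $w_v[T]\le4t\log n$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $T\subseteq Y$ with $|T|\le t$, and let $I_u$ be the indicator of the event that
$S_u\cap T$ is a clique. By~\eqref{eq:spread} and a union bound over
$y\in T\setminus\sigma$,
\[
  \Pr_u(I_u=0)\ge\sum_{\sigma\in\NE(T)}\Pr_u(S_u\cap T=\sigma)
  \ge(1-tq)\sum_{\sigma\in\NE(T)}\Pr_u(\sigma\subseteq S_u)\ge\frac{\pi_u[T]}2.
\]
Since $(1-x)e^x\le1$, the variable $I_u\exp(\pi_u[T]/2)$ has expectation at most one
given the sets preceding $S_u$. Conditioning successively, we find that
\[
  M=\prod_{u<v,\;uv\in\NE(X)}I_u\exp\big(\pi_u[T]/2\big)
\]
satisfies $\Ex M\le1$. If $T\subseteq S_v$, then every indicator in this product equals
one, by the definition of a configuration, and so $M=\exp(w_v[T]/2)$. Markov's
inequality gives
\[
  \Pr\big(T\subseteq S_v\text{ and }w_v[T]>4t\log n\big)\le n^{-2t}.
\]
There are at most $(|Y|+1)^t\le n^t$ choices of $T$, and the claim follows.
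\end{proof}

\noindent\textbf{The upper bound.}
On the event in the claim,
\[
  w_v[R_v]\le4t\log n\cdot\big(1+2|R_v|^2/t^2\big).
\]
This is immediate if $|R_v|\le t$. Otherwise it follows by averaging over the
$t$-subsets of $R_v$, since each pair lies in a proportion at least $t^2/(2|R_v|^2)$
of them. As $w_v[R_v]\le n^3$ always, the exceptional event contributes at most
$n^{3-t}\le1$ to $\Ex\,w_v[R_v]$. Summing over $v$,
\begin{equation}\label{eq:upper}
  \Lambda\le\big(5nt+8\Sigma/t\big)\log n\le\big(3n/q+24q\Sigma\big)\log n
  \le27q\Sigma\log n,
\end{equation}
where the last step uses $n/q\le q^2n^2\le q\Sigma$.

\medskip\noindent\textbf{The lower bound.}
The function $w_v$ is determined by the sets preceding $S_v$, so
$\Ex\,w_v[R_v]=\Ex\sum_\sigma w_v(\sigma)\pi_v(\sigma)$. Put
$\pi(\sigma)=\sum_{u\in X}\pi_u(\sigma)$. Corollary~\ref{cor:weighted}, applied to
$H_X$ with $\beta=q^2$, gives
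\[
  \Lambda=\Ex\sum_{\sigma\in\NE(Y)}\;\sum_{uv\in\NE(X)}\pi_u(\sigma)\pi_v(\sigma)
  \ge\frac18\,\Ex\sum_{\sigma\in\NE(Y)}\big(\pi(\sigma)-q^2f\big)_+^2.
\]
By Lemma~\ref{lem:matching},
$\Ex\sum_\sigma\pi(\sigma)=\Ex\sum_u|\NE(R_u)|\ge\Sigma/8$. There are at most $n^2/2$
non-edges $\sigma$, so
\[
  \Ex\sum_{\sigma\in\NE(Y)}\big(\pi(\sigma)-q^2f\big)_+
  \ge\frac\Sigma8-\frac{q^2fn^2}2\ge\frac\Sigma{16}.
\]
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:lower}
  \Lambda\ge\frac18\cdot\frac2{n^2}\cdot\Big(\frac\Sigma{16}\Big)^2
  =\frac{\Sigma^2}{2^{10}n^2}.
\end{equation}
Together, \eqref{eq:upper} and~\eqref{eq:lower} imply that
$\Sigma\le2^{15}qn^2\log n$.
\end{proof}

\subsection{Deduction of Theorem~\ref{thm:count}}

Let $r=2^9n\sqrt{|X|(q^2f+q\log n)}$. By the Cauchy--Schwarz inequality and
Proposition~\ref{prop:key}, $\Ex\sum_v|R_v|\le\sqrt{|X|\Sigma}\le r/2$. Hence the
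configurations with $\sum_v|R_v|\le r$ have total weight at least $Z/2$.

Such a configuration is specified by the cliques $S_v\setminus R_v$ and by the set
$\{(v,y):y\in R_v\}$, which consists of at most $r$ elements of $X\times Y$. Dropping
the activities of these elements can only increase the weight. Every clique lies in a
maximal one, so Lemma~\ref{lem:maximal} gives
\[
  \sum_{Q\text{ a clique of }H_Y}\;\prod_{y\in Q}p_y
  \le\sum_{Q\text{ maximal}}\;\prod_{y\in Q}(1+p_y)\le n^2e^\kappa.
\]
Using~\eqref{eq:binom} with $x=q^3$, we conclude that
\[
  Z\le2\big(n^2e^\kappa\big)^{|X|}\cdot q^{-3r}\exp\big(q^3|X|n\big).
\]
Taking logarithms proves the theorem with $C=3\cdot2^9$.\qed

\section{The edges between two cliques}\label{sec:two}

It is well known that the neighbourhoods between two cliques of an induced-$C_4$-free
graph are nested; see, for example,~\cite{GS}. We need the following weighted count.

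\begin{lemma}\label{lem:two}
Let $K,K'\subseteq[n]$ be disjoint and let $0<q\le1/4$. Then
\[
  \sum_Fq^{e(F)}\le n^2\exp\big(2q(|K|+|K'|)\big),
\]
where the sum is over the bipartite graphs $F$ between $K$ and $K'$ whose union with
the complete graphs on $K$ and on $K'$ is induced-$C_4$-free.
\end{lemma}

\begin{proof}
Neighbourhoods and degrees are taken in $F$. If $x,x'$ lie on the same side,
$y\in N(x)\setminus N(x')$, and $y'\in N(x')\setminus N(x)$, then $xyy'x'$ is an
induced $4$-cycle. So the neighbourhoods on each side are nested. Consequently, every
neighbour of a vertex $z$ has larger degree than every non-neighbour of $z$ on the
side opposite $z$. The degrees therefore determine $F$.

Suppose that $F$ has an edge, and let $x\in K$ and $y\in K'$ have maximum degree on
their sides. Each is adjacent to all non-isolated vertices of the other side. Thus
$F$ is determined by $x$, $y$, and the degrees of the remaining vertices. Moreover,
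$d(x)+d(y)$ is the number of non-isolated vertices, whence
\[
  2e(F)\ge\sum_{z\notin\{x,y\},\;d(z)>0}\big(d(z)+1\big).
\]
It follows that
\[
  \sum_Fq^{e(F)}\le1+|K||K'|\Big(1+\sum_{j\ge1}q^{(j+1)/2}\Big)^{|K|+|K'|}.
\]
The inner sum equals $q/(1-\sqrt q)\le2q$, and $1+|K||K'|\le n^2$.
\end{proof}

\section{Lower bounds and the range below the threshold}\label{sec:lower}

From now on we assume, as we may, that $\eps\le1$ and that $n$ is large. Each part of
Theorem~\ref{thm:main} will produce its own $\delta$, and we take the smallest.

\subsection{Graphs with no $4$-cycle}

Below the threshold, the graphs with no $4$-cycle at all already outnumber the graphs
that we wish to exclude.

\begin{proof}[Proof of part~\ref{main:a} of Theorem~\ref{thm:main}]
Choose $\delta>0$ with $1-9\delta\ge\exp(-\eps^4/12)$, and put $N=\binom n2$ and
$\Delta=m/(\delta n)$. Starting from the empty graph, add $m$ edges one at a time. At
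each step, forbid the existing edges, the pairs containing a vertex of degree greater
than $\Delta$, and the pairs joined by a path of length three. No $4$-cycle is
created. No degree exceeds $\Delta+1$, so each edge is the middle edge of at most
$\Delta^2$ paths of length three. The number of forbidden pairs is thus always at most
\[
  m+\frac{2m}\Delta\cdot n+m\Delta^2\le4\delta n^2\le9\delta N.
\]
Hence $|\Fnm|\ge(1-9\delta)^mN^m/m!\ge\exp(-\eps^4m/12)\binom Nm$.

In a graph chosen uniformly from all $\binom Nm$ graphs with $m$ edges, the number of
edges inside a fixed set of more than $\eps n$ vertices is hypergeometric, with mean
$\mu\ge\eps^2m/2$. It differs from $\mu$ by more than $\eps\mu$ with probability at
most $2\exp(-\eps^2\mu/3)$; see~\cite[Corollary~2.3 and Theorem~2.10]{JLR}. So at most
$2^{n+1}\exp(-\eps^4m/6)\binom Nm$ of these graphs fail to be $\eps$-quasirandom. As
$m\gg n$, this is $o(|\Fnm|)$.
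\end{proof}

The factor $(\log n)^{1/3}$ in part~\ref{main:b} comes, here as in~\cite{MSS}, from
the following result.

\begin{thm}[Kohayakawa, Kreuter, and Steger~\cite{KKS}]\label{thm:KKS}
There is a constant $c>0$ such that, for $2\le\alpha\le n^{1/9}$, the binomial random
graph $G(n,\alpha n^{-2/3})$ a.a.s.\ has a subgraph with no $4$-cycle and at least
$cn^{4/3}(\log\alpha)^{1/3}$ edges.
\end{thm}

\begin{proof}[Proof of part~\ref{main:b} of Theorem~\ref{thm:main}]
Take $\delta=c/4$ and $\alpha=n^{1/30}$. By Theorem~\ref{thm:KKS}, the graph
$G(n,n^{-19/30})$ a.a.s.\ contains a member of $\Fnm$. The union bound then shows that
$|\Fnm|\ge\frac12n^{19m/30}$.

If a graph with $m$ edges is $1/4$-close to a split graph, then the set $A$ in the
definition satisfies $\frac34\binom{|A|}2\le m$, and so $|A|\le2\sqrt m$. Fix such a
set and let $x=\sqrt m/n$. Give weight $x$ to each pair meeting $A$ and weight $x^2$
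to every other pair, and weight a graph by the product over its edges. All graphs on
$[n]$ together have weight at most $\exp(2n\sqrt m\,x+n^2x^2)=e^{3m}$. A graph with
$m$ edges, at most $m/4$ of which avoid $A$, has weight at least
$x^{5m/4}\ge n^{-5m/8}$. Summing over $A$, at most $2^ne^{3m}n^{5m/8}$ graphs with $m$
edges are $1/4$-close to a split graph. This is $o(|\Fnm|)$, since $5/8<19/30$.
\end{proof}

\subsection{Split graphs}

Suppose now that $n\ll m\ll n^2$. Define $p\in(0,1)$ and $\lambda$ by
\begin{equation}\label{eq:p}
  \lambda=\log(1/p)\qquad\text{and}\qquad m=\frac{p^2n^2}\lambda.
\end{equation}
The function $p^2/\log(1/p)$ increases from $0$ to $\infty$ on $(0,1)$, so $p$ is well
defined and $p\to0$. In particular $\lambda\to\infty$, and therefore $pn\ge1$ and
$\lambda\le\log n$.

\begin{lemma}\label{lem:split}
If $n\ll m\ll n^2$, then $p^m|\Fnm|\ge e^{m/2-o(m)}$.
\end{lemma}

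\begin{proof}
Let $\ell=\lceil pn/\lambda\rceil$ and $m'=m-\binom\ell2$. Then $\ell n\ge m/p$ and
$\ell^2=(1+o(1))m/\lambda=o(m)$. Split graphs are induced-$C_4$-free. Counting those
with clique $[\ell]$ and independent set $[n]\setminus[\ell]$, and using Stirling's
formula, we obtain
\[
  |\Fnm|\ge\binom{\ell(n-\ell)}{m'}\ge\frac{(m/p-2m)^{m'}}{m'!}\ge p^{-m'}e^{m-o(m)}.
\]
Finally, $p^{m-m'}=\exp\big(-\lambda\binom\ell2\big)=e^{-m/2+o(m)}$.
\end{proof}

\section{The structure above the threshold}\label{sec:structure}

For each $G\in\Fnm$, fix a largest clique $A(G)$. We shall match the bound of
Lemma~\ref{lem:split} from above, and show that rewarding each edge that avoids $A(G)$
by a factor $1+\gamma$ changes the exponent only to second order in $\gamma$. The
asymptotic notation refers to an arbitrary sequence of pairs $(n,m)$ with
$n\to\infty$.

\begin{thm}\label{thm:moment}
Fix $0\le\gamma\le1$. If $n^{4/3}(\log n)^3\ll m\ll n^2$ and $p$ is given
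by~\eqref{eq:p}, then
\[
  \sum_{G\in\Fnm}p^m(1+\gamma)^{e(G-A(G))}\le\exp\big(m/2+\gamma^2m+o(m)\big).
\]
\end{thm}

\begin{proof}
Set
\[
  q=2p,\qquad\xi=\frac{pn^{1/3}}{(\log n)^2},\qquad
  s=\lceil n^{2/3}\log n\rceil,\qquad k=\lceil\xi\log n\rceil.
\]
Observe that $\xi\to\infty$. Indeed, if $p\ge n^{-1/4}$, then
$\xi\ge n^{1/12}/(\log n)^2$. Otherwise $\lambda\ge\frac14\log n$, and~\eqref{eq:p}
gives $\xi^2\ge m/\big(4n^{4/3}(\log n)^3\big)$. In particular,
$n^{-1/3}\le q\le1/8$ for large $n$. Note also that $n\log n=o(m)$ and
$p^3n^2=p\lambda m=o(m)$.

Given $G\in\Fnm$, let $K_1=A(G)$ and, for $2\le i\le s$, let $K_i$ be a largest clique
of $G-(K_1\cup\dots\cup K_{i-1})$, possibly empty. Every clique on the remaining
vertices has size at most $|K_s|\le n/s$. Partition these vertices into sets
$X_1,\dots,X_k$, possibly empty, so that the set $D$ of edges lying inside the sets
$X_i$ has size at most $m/k$. A uniformly random partition shows that this can be
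done. Fix these choices for each $G$, and call
\[
  (K_1,\dots,K_s,X_1,\dots,X_k,D)
\]
the \emph{frame} of $G$. By~\eqref{eq:binom} with $x=p^3$, the number of frames is at
most
\[
  (s+k)^n\exp\big(3\lambda m/k+p^3n^2\big)=e^{o(m)},
\]
since $s+k\le n$ and $\lambda/k\le1/\xi$. It is therefore enough to bound the
contribution of one frame, with error terms that do not depend on the frame.

Fix a frame that occurs, and write $a=|K_1|$ and $b=|K_2|$. Give weight $p$ to each
pair meeting $K_1$ and weight $(1+\gamma)p\le q$ to every other pair. The term of the
sum corresponding to $G$ is the product of the weights of its edges. We choose these
edges in three steps, considering only partial choices that extend to a member of
$\Fnm$ with the given frame. Each bound below holds for all earlier choices, so the
bounds may be multiplied.

\medskip\noindent\textbf{Step 1.} \emph{Edges inside the parts.}
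These are determined by the frame. Keeping only the edges inside $K_1$ and $K_2$, and
using $q\le\sqrt p$, we see that their weight is at most
\[
  p^{\binom a2}q^{\binom b2}
  \le\exp\Big(-\frac{\lambda a^2}2-\frac{\lambda b^2}4+\lambda n\Big).
\]

\medskip\noindent\textbf{Step 2.} \emph{Edges between the cliques.}
By Lemma~\ref{lem:two}, the choices for these have total weight at most
\[
  \prod_{i<j}n^2\exp\big(2q(|K_i|+|K_j|)\big)\le\exp\big(s^2\log n+2qsn\big)=e^{o(m)}.
\]
Here we used $s^2\log n=O\big(n^{4/3}(\log n)^3\big)$ and
$psn/m=\lambda s/(pn)=O(1/\xi)$.

\medskip\noindent\textbf{Step 3.} \emph{The remaining edges.}
For $i=1,\dots,k$ in turn, choose the edges between $X_i$ and
\[
  Y_i=K_1\cup\dots\cup K_s\cup X_1\cup\dots\cup X_{i-1}.
\]
At this point $G[X_i]$ and $G[Y_i]$ are known, and the sets $N(v)\cap Y_i$ with
$v\in X_i$ must form a configuration. The weight of the new edges is the weight of
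this configuration, with activity $p$ on $K_1$ and $(1+\gamma)p$ on
$Y_i\setminus K_1$. By the choice of $K_1$ and $K_2$, a clique of $G[Y_i]$ has at most
$a$ vertices, of which at most $b$ lie outside $K_1$. So Theorem~\ref{thm:count}
applies with $\kappa=p(a+\gamma b)$ and $f=n/s$. Since
$\sum_i\sqrt{|X_i|}\le\sqrt{kn}$, the total weight in this step is at most
\[
  \exp\big(pn(a+\gamma b)+3n\log n+q^3n^2+C\Gamma\big),\quad\text{where}\quad
  \Gamma=\lambda n\sqrt{kn\big(q^2n/s+q\log n\big)}.
\]
Now $k\lambda^4=O\big(\xi(\log n)^5\big)$, while $p^2s\ge\xi^2(\log n)^5$ and
$p^3n=\xi^3(\log n)^6$. Hence, by~\eqref{eq:p},
\[
  \frac{\Gamma^2}{m^2}=k\lambda^4\Big(\frac4{p^2s}+\frac{2\log n}{p^3n}\Big)
  =O(1/\xi)=o(1).
\]

\medskip
Multiplying the three bounds, the contribution of the frame is at most
\begin{equation}\label{eq:frame}
  \exp\bigg(\Big(pna-\frac{\lambda a^2}2\Big)
  +\Big(\gamma pnb-\frac{\lambda b^2}4\Big)+o(m)\bigg).
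\end{equation}
The first quadratic is at most $p^2n^2/(2\lambda)=m/2$, and the second is at most
$\gamma^2p^2n^2/\lambda=\gamma^2m$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of part~\ref{main:c} of Theorem~\ref{thm:main}]
Let $\gamma=\eps/4$, and suppose first that $n^{4/3}(\log n)^3\ll m\ll n^2$. Dividing
the bound of Theorem~\ref{thm:moment} by that of Lemma~\ref{lem:split} gives
\[
  \Ex\,(1+\gamma)^{e(G-A(G))}\le\exp\big(\gamma^2m+o(m)\big).
\]
As $\log(1+\gamma)\ge\gamma/2$, Markov's inequality shows that
$e(G-A(G))>\eps m$ has probability at most $\exp\big(-\eps^2m/16+o(m)\big)$. Thus,
eventually,
\begin{equation}\label{eq:final}
  \Pr\big(e(G-A(G))>\eps m\big)\le\exp\big(-\eps^2m/20\big).
\end{equation}
It follows that, for some $\delta>0$, the bound~\eqref{eq:final} holds whenever
$n\ge1/\delta$ and $\delta^{-1}n^{4/3}(\log n)^3\le m\le\delta n^2$. Indeed, otherwise
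we could choose a counterexample for each $\delta=1/j$, and obtain a sequence with
$n^{4/3}(\log n)^3\ll m\ll n^2$ along which~\eqref{eq:final} always fails.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof also determines the number of graphs and the size of the clique. Suppose
that $n^{4/3}(\log n)^3\ll m\ll n^2$, and note that $\log(n^2/m)=(2+o(1))\lambda$.
Lemma~\ref{lem:split} and the case $\gamma=0$ of Theorem~\ref{thm:moment} give
\[
  |\Fnm|=p^{-m}e^{m/2+o(m)}
  =\bigg(\frac{(2e+o(1))\,n^2}{m\log(n^2/m)}\bigg)^{m/2}.
\]
Moreover, the first quadratic in~\eqref{eq:frame} equals
$\frac m2-\frac m2\big(\frac{\lambda a}{pn}-1\big)^2$. For fixed $\eta>0$, the frames
with $|\lambda a/(pn)-1|\ge\eta$ are therefore negligible. So the largest clique of a
uniformly random $G\in\Fnm$ a.a.s.\ has $(1+o(1))\sqrt{2m/\log(n^2/m)}$ vertices.

Morris, Samotij, and Saxton conjectured~\cite[Conjecture~6.1]{MSS} that $G$ is a.a.s.\
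exactly split whenever $n^{4/3}(\log n)^{1/3}\ll m\le\binom n2-\Omega(n^2)$. The dense
case is settled in~\cite{vdP}. Our argument does not settle the sparse case, since it
discards factors of $e^{o(m)}$ and loses several logarithms. It also relies on the
special role of cliques in induced-$C_4$-free graphs. It bypasses the asymmetric
container lemma of~\cite{MSS} and does not replace that lemma for other hereditary
properties.

\end{document}
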